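\documentclass[amsmath,amssymb,nofootinbib]{revtex4}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Perturbations of Bound Orbits in Static Spherically Symmetric Spacetimes:\\
All Orders, Exact Range of Convergence and Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how a static, spherically symmetric change of the metric affects the pericentre advance and the coordinate and proper periods of an orbit with given apsides. For power-law perturbations of the Schwarzschild metric, with arbitrary real exponents, we obtain every order in the coupling as a finite sum of hypergeometric functions, at any eccentricity and field strength. For arbitrary perturbations we prove that all singularities in the coupling are real, and that the common radius of convergence of the three series is exactly the smallest coupling, of either sign, that destroys the orbit. We give explicit error bounds, and a rearrangement that converges whenever the orbit exists. Finally, we prove a converse: the three quantities, known on the orbits of a single eccentricity, determine both metric functions.
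\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many alternatives to General Relativity predict that the field of a central mass differs from the Schwarzschild one by powers of the radius. Orbital motion is a standard probe of such terms \cite{will}. For a perturbation $\alpha r^N$ of $g_{tt}$, with integer $N$, Ruggiero \cite{rug} expressed the secular changes of the pericentre, mean anomaly and period by Gauss hypergeometric functions; the pericentre formula also appears in \cite{adkins}. These results are of first order in $\alpha$ and refer to a Newtonian ellipse. They do not involve the spatial metric and come with no error estimate.

Several extensions are available. Higher orders have been computed for Newtonian power-law potentials \cite{nonnewt}, and all orders for integer inverse powers at fixed energy and angular momentum \cite{kp}. For general metrics there are near-circular and post-Newtonian series \cite{wj}, and eccentricity expansions adapted to strong fields \cite{kats}. Perturbations of strong-field Schwarzschild orbits have been treated at first order \cite{yhl,mel}, and Kerr--de Sitter orbits have been solved by Lauricella functions \cite{kran}. Convergent expansions of period integrals can be built by factoring out the turning points \cite{amore}, a device that we also use. As for the inverse question, the period of an oscillator does not determine its potential \cite{ll}; in the relativistic case there are results based on quasi-circular orbits \cite{harada} and on light deflection \cite{ghosh}.

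In this paper we remove the restrictions of \cite{rug} all at once: we work to all orders, in the strong field, with real exponents and with both metric functions perturbed. We also settle two questions which, to our knowledge, have not been answered before. The first is exactly where the perturbation series converges. The answer rests on the observation that the condition for an orbit to exist is a light-cone condition on $g_{tt}$. The second is whether secular data from eccentric orbits identify the perturbation. We show that one family of orbits suffices, with no field equations and no relation between the metric functions.

Section \ref{sec:orbits} describes the metrics that admit a given orbit, and Section \ref{sec:series} deals with convergence. The coefficients for power laws are computed in Section \ref{sec:power}, and the converse is proved in Section \ref{sec:inverse}. We conclude in Section \ref{sec:conc}.

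\section{Orbits with given apsides}\label{sec:orbits}

We consider the metric\footnote{We set $G=c=1$. We write $f[x,x']$ and $f[x,x',x'']$ for the divided differences of $f$, regarded as a function of the variable shown and extended by continuity to coincident arguments.}
\begin{equation}
ds^2=A(r)\,dt^2-\frac{dr^2}{B(r)}-r^2d\Omega^2 ,
\end{equation}
with smooth $A$ and $B$. Here $r$ is the areal radius, which agrees with the isotropic radius of \cite{rug} in the Newtonian limit. Put $u=1/r$ and $y=u^2$. An equatorial timelike geodesic with energy $E$ and angular momentum $L>0$ obeys
\begin{equation}
\dot t=\frac EA,\qquad \dot\varphi=Lu^2,\qquad \dot r^2=BV,\qquad V=\frac{E^2}{A}-1-L^2y . \label{geo}
\end{equation}
We label an orbit by its apocentre $u_1=(1-e)/p$ and pericentre $u_2=(1+e)/p$, with $0<e<1$, and we set $a=p/(1-e^2)$. Subscripts $1,2$ denote values at these points. The orbit \emph{exists} if $A,B>0$ on $[u_1,u_2]$ and, for some $E,L>0$, the function $V$ is positive inside this interval and has simple zeros at its ends.

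Let $\Theta$, $T$ and $\tau$ be the angle, coordinate time and proper time between successive pericentres. The pericentre advances by $\Theta-2\pi$ per revolution, the mean anomaly grows at the rate $2\pi/T$, and $\tau/T$ is the mean redshift factor.

The conditions $V_1=V_2=0$ give $L^2=\ell/m$ and $E^2=h/m$, where
\begin{equation}
\ell=A_1-A_2,\qquad m=y_2A_2-y_1A_1,\qquad h=(y_2-y_1)A_1A_2 . \label{lmh}
\end{equation}
Then
\begin{align}
R\equiv mAV&=h-A\,(m+\ell y)=(y_2-y)A_2(A_1-A)+(y-y_1)A_1(A_2-A)\nonumber\\
&=(y_2-y_1)(y-y_1)(y_2-y)\,D, \label{R}
\end{align}
where
\begin{equation}
D=A\cdot A[y_1,y,y_2]-A[y_1,y]\,A[y,y_2]. \label{D}
\end{equation}
With $u=(1+e\cos\chi)/p$ and $\Delta=(y_2-y_1)(u+u_1)(u+u_2)$, we obtain from (\ref{geo})
\begin{equation}
\Theta=\int_0^{2\pi}\!\sqrt{\frac{\ell A}{\Delta BD}}\,d\chi,\qquad
T=\int_0^{2\pi}\! r^2\sqrt{\frac{h}{\Delta ABD}}\,d\chi,\qquad
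\tau=\int_0^{2\pi}\! r^2\sqrt{\frac{mA}{\Delta BD}}\,d\chi . \label{exact}
\end{equation}

At each point of the orbit, $D$ is a quadratic form in the function $A$, and this form is Lorentzian. Indeed,
\begin{equation}
D=YZ-S^2,\qquad Z=A[y_1,y,y_2],\quad Y=A+\tfrac14(y_2-y_1)^2Z,\quad S=\tfrac12\big(A[y_1,y]+A[y,y_2]\big), \label{lor}
\end{equation}
and $Y,Z,S$ are linear in $A$. We denote the associated bilinear form by $\langle\cdot,\cdot\rangle$. The following lemma uses only the elementary geometry of the light cone, the simplest case of G{\aa}rding's theory of hyperbolic polynomials \cite{garding}.

\begin{lemma}\label{cone}
The orbit exists if and only if $\ell>0$, $m>0$ and $A,B,D>0$ on $[u_1,u_2]$. The pairs $(A,B)$ with this property form a convex cone. If $(A_0,B_0)$ is such a pair and $\phi$ is any smooth real function, then
\begin{equation}
D(A_0+\ep\phi)=D_0\,(1-\lambda'\ep)(1-\lambda''\ep),\qquad
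\lambda',\lambda''=\frac{-\langle A_0,\phi\rangle\mp\sqrt{\langle A_0,\phi\rangle^2-D_0D(\phi)}}{D_0}, \label{roots}
\end{equation}
where $D_0=D(A_0)$, and $\lambda',\lambda''$ are real.
\end{lemma}

\noindent\emph{Proof.} If the orbit exists, then $A_1/A_2=(1+L^2y_2)/(1+L^2y_1)$ lies strictly between $1$ and $y_2/y_1$, so $\ell,m>0$. The first assertion now follows from (\ref{lmh}) and (\ref{R}).

The inequality $V\ge0$ says that $1/A$, as a function of $y$, lies above its chord. Since $x\mapsto1/x$ is convex, $A$ lies below its own chord, that is, $Z\ge0$. Hence $D>0$ may be replaced by the condition that $(Y,Z,S)$ lies in the open forward light cone, which is convex. All the other conditions are linear.

Finally, the vectors orthogonal to a timelike vector are spacelike or zero:
\begin{equation}
\langle A_0,\phi\rangle=0\quad\Longrightarrow\quad D(\phi)\le0 . \label{space}
\end{equation}
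For general $\phi$, apply this to $\phi-\langle A_0,\phi\rangle A_0/D_0$. The result is that the radicand in (\ref{roots}) is non-negative. \hfill$\square$

\section{Convergence of the perturbation series}\label{sec:series}

We now take any background $(A_0,B_0)$ in which the orbit exists, and set
\begin{equation}
A=A_0+\ep\phi,\qquad B=B_0+\ep\psi , \label{pert}
\end{equation}
with $\phi,\psi$ smooth and not both identically zero on the orbit. The apsides are kept fixed. By Lemma \ref{cone}, each integrand in (\ref{exact}) is its unperturbed value times at most six factors $(1-\lambda\ep)^{\pm1/2}$. Each $\lambda$ is real and belongs to the list
\begin{equation}
-\frac{\ell(\phi)}{\ell(A_0)},\qquad -\frac{m(\phi)}{m(A_0)},\qquad
-\frac{\phi}{A_0},\qquad -\frac{\psi}{B_0},\qquad \lambda',\qquad \lambda''\qquad (u_1\le u\le u_2). \label{list}
\end{equation}
Let $\lambda_-\le0\le\lambda_+$ be the least and the greatest of these numbers and $0$, and define
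\begin{equation}
I=\{\ep\in\mathbb R:\ \lambda_+\ep<1,\ \lambda_-\ep<1\},\qquad \rho=\frac1{\max(\lambda_+,-\lambda_-)} .
\end{equation}
We write $X=\sum_nX^{(n)}\ep^n$ for any of $\Theta,T,\tau$.

\begin{theorem}\label{conv}
(a) The orbit exists if and only if $\ep\in I$.

(b) $\Theta,T,\tau$ are holomorphic in the complex $\ep$ plane cut along $\mathbb R\setminus I$. Each finite endpoint of $I$ is a singularity of at least one of them. It is a singularity of all three if $\ell$, $m$ and $A$ remain positive there, as happens at a separatrix.

(c) The common radius of convergence of the three series is exactly $\rho$. For $|\ep|<\rho$,
\begin{equation}
\Big|X-\sum_{j=0}^nX^{(j)}\ep^j\Big|\le X^{(0)}\binom{n+3}{2}\frac{(|\ep|/\rho)^{n+1}}{(1-|\ep|/\rho)^3}. \label{err}
\end{equation}

(d) When re-expanded in
\begin{equation}
z=\frac{\sqrt{1-\lambda_-\ep}-\sqrt{1-\lambda_+\ep}}{\sqrt{1-\lambda_-\ep}+\sqrt{1-\lambda_+\ep}}, \label{z}
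\end{equation}
the series converge for every $\ep$ for which the orbit exists. The coefficient of $z^n$ is a linear combination of $X^{(0)},\dots,X^{(n)}$.
\end{theorem}

\noindent\emph{Proof.} (a) The conditions of Lemma \ref{cone} hold on $I$, and one of them fails at each finite endpoint. By convexity the orbit cannot exist beyond that endpoint.

(b) Every factor $(1-\lambda\ep)^{\pm1/2}$ is holomorphic in the cut plane, hence so are the integrals. Let $\ep_*$ be a finite endpoint of $I$. There are three cases.

First, suppose that $A,B,D$ are all positive on $[u_1,u_2]$ at $\ep_*$. Then $\ell$ or $m$ has a simple zero there, so $\Theta$ or $\tau$ has a square-root branch point.

Second, suppose that one of $A,B,D$ vanishes somewhere, while $h>0$. Then a factor in the denominator of the integrand of $T$ vanishes, and no factor in its numerator does. By Appendix \ref{app:sing}, $T$ is singular at $\ep_*$. If $\ell,m,A$ remain positive, the same argument applies to $\Theta$ and $\tau$.

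Third, suppose that $h=0$ at $\ep_*$. Since $\ell,m\ge0$, both $A_1$ and $A_2$ vanish there. Put $\delta=1-\ep/\ep_*$, so that $\ell=\delta\ell_0$, $m=\delta m_0$ and $h=\delta^2h_0$. On $I$, the inequality $R\ge0$ gives $0<A\le\delta h_0/m_0$. Thus $A$ vanishes on the whole orbit at $\ep_*$, which means that $A=\delta A_0$. Then $T$ grows at least like $\delta^{-1/2}$.

(c) The Taylor series of each factor is majorized by that of $(1-\ep/\rho)^{-1/2}$. Therefore $|X^{(j)}|\le X^{(0)}\binom{j+2}{2}\rho^{-j}$. Summing over $j>n$ and using $\binom{n+3+i}{2}\le\binom{n+3}{2}\binom{i+2}{2}$ gives (\ref{err}). By (b), the radius is not larger than $\rho$.

(d) The M\"obius map $\ep\mapsto(1-\lambda_+\ep)/(1-\lambda_-\ep)$ sends the cut plane onto $\mathbb C\setminus(-\infty,0]$. Hence (\ref{z}) maps it conformally onto the unit disc, with $z(0)=0$. \hfill$\square$

\medskip
It was proposed in \cite{rug} to treat a general perturbation as a sum of power laws. The same argument tells us when several terms, with independent couplings, can be expanded together.

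\begin{corollary}
Let $A=A_0+\sum_i\ep_i\phi_i$ and $B=B_0+\sum_i\ep_i\psi_i$ be finite sums. The multiple Taylor series of $\Theta,T,\tau$ all converge absolutely in the polydisc $|\ep_i|<\rho_i$ if and only if the orbit exists at every real point of it.
\end{corollary}

\noindent\emph{Proof.} Suppose that the orbit exists at the real points, and write $A=A'+iA''$ at a complex point. Then $\ell,m,A,B$ have positive real parts, and $D(A)=D(A')-D(A'')+2i\langle A',A''\rangle$. By (\ref{space}), this number is positive whenever it is real. So the square root of each of $\ell,m,A,B,D$ is holomorphic and non-zero in the polydisc, and the integrals (\ref{exact}) are holomorphic there. For the converse, apply Theorem \ref{conv}(a,c) along each real line through the origin. \hfill$\square$

\section{Power-law perturbations}\label{sec:power}

We now take $A_0=B_0=1-2M/r$, and let $\phi,\psi$ be finite sums of real powers of $r$. Put
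\begin{equation}
\mu=\frac Mp,\qquad v=pu=1+ex,\qquad e_A=\frac{2\mu e}{1-2\mu},\qquad e_D=\frac{2\mu e}{1-6\mu}.
\end{equation}
The unperturbed orbit exists when $\mu(6+2e)<1$, and then $0<e_A<e_D<1$. We have $\ell_0=4\mu e$ and
\begin{equation}
A_0=(1-2\mu)(1-e_Ax),\qquad R_0=\frac{\ell_0e^2}{p^2}(1-6\mu)(1-x^2)(1-e_Dx).
\end{equation}
Using the first expression for $R$ in (\ref{R}), define
\begin{equation}
W=\frac{p^2\,(R-R_0)}{\ell_0e^2(1-6\mu)} .
\end{equation}
This is a polynomial of degree at most two in $\ep$, without constant term. Its coefficients are finite sums of powers of $v$, and it vanishes at $x=\pm1$.

All the integrals that we need reduce to one family. For integers $k,n\ge0$ and real $\sigma$, let $\Pi_j$ be the Taylor coefficients of
\begin{equation}
\Pi(x)=(1+ex)^\sigma(1-e_Ax)^{-n}(1-e_Dx)^{-k-1/2},
\end{equation}
and set
\begin{equation}
H_{k,n}[v^\sigma]=\frac{(-1)^k}{(\frac12)_k}\sum_{l\ge k}\frac{(\frac12)_l}{(l-k)!}\,\Pi_{2l}. \label{H}
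\end{equation}
We extend $H_{k,n}$ by linearity to finite sums of powers. Appendix \ref{app:int} shows that (\ref{H}) converges for every bound orbit and is a single Lauricella function.

\begin{theorem}\label{coef}
As an identity of power series in $\ep$,
\begin{equation}
X=\frac{2\pi C}{\sqrt{1-6\mu}}\sum_{i,j,k\ge0}\binom{\frac12-d}{i}\binom{-\frac12}{j}\binom{-\frac12}{k}
\frac{\ep^{i+j}}{(1-2\mu)^{i+j+d}}\;H_{k,\,i+j+d}\big[v^{-q}\phi^i\psi^jW^k\big], \label{main}
\end{equation}
where
\[
(C,q,d)=\big(\sqrt{\ell/\ell_0},\,0,\,0\big)\ \text{for }\Theta,\qquad
\big(p^2\sqrt{h/\ell_0},\,2,\,1\big)\ \text{for }T,\qquad
\big(p^2\sqrt{m/\ell_0},\,2,\,0\big)\ \text{for }\tau .
\]
Only terms with $i+j+k\le n$ contribute to $X^{(n)}$, which is therefore a finite sum of Lauricella functions. The convergence and the remainder are those of Theorem \ref{conv}.
\end{theorem}

\noindent\emph{Proof.} In the variable $x$, the integrals (\ref{exact}) read
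\[
X=\frac{2C}{\sqrt{1-6\mu}}\int_{-1}^1
\frac{v^{-q}A_0^{-d}\,(1+\ep\phi/A_0)^{1/2-d}\,(1+\ep\psi/A_0)^{-1/2}}{\sqrt{(1-x^2)(1-e_Dx)+W}}\,dx .
\]
The ratio of $W$ to $(1-x^2)(1-e_Dx)$ equals $D/D_0-1$, which is uniformly $O(\ep)$. For small $\ep$ the three binomial series thus converge uniformly and can be integrated term by term. Since $W^k$ vanishes to order $k$ at $x=\pm1$, each term is given by (\ref{master}). \hfill$\square$

\medskip
To compare with the literature we shall use the \emph{Newtonian limit}. By this we mean $\ep=\alpha$, $\phi=r^N$ with real $N$, and $\mu\to0$ with
\begin{equation}
\eta=\alpha p^{N+1}/M
\end{equation}
fixed and $\alpha\psi=O(\mu)$. In this limit $A,B\to1$ and, by Appendix \ref{app:int}, $H_{k,n}[v^\sigma]\to(-e^2)^kG_k(\sigma)$, where
\begin{equation}
G_k(\sigma)=\binom{\sigma}{2k}\,F\Big(k-\frac\sigma2,\,k+\frac{1-\sigma}2;\,k+1;\,e^2\Big) \label{G}
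\end{equation}
and $F$ is the Gauss function.

\subsection{Advance of the pericentre}

For $\Theta$ it is convenient to absorb $C$ into the integral, that is, to expand $R/\ell=h/\ell-A(L^{-2}+u^2)$. On the background $p^2/L^2=\mu^{-1}-3-e^2$. Let $\bar\Phi$ be the function $(\mu^{-1}-3-e^2+v^2)\phi$ minus the linear function of $v$ that agrees with it at $v=1\pm e$. The first variation of $R/\ell$ vanishes at the apsides and differs from $-\phi(L^{-2}+u^2)$ by a linear function, so it equals $-\bar\Phi/p^2$. This gives the first-order advance at any field strength:
\begin{equation}
\Theta^{(1)}=\frac{\pi}{\sqrt{1-6\mu}}\left\{\frac{H_{0,1}[\phi-\psi]}{1-2\mu}+\frac{H_{1,0}[\bar\Phi]}{e^2(1-6\mu)}\right\}. \label{first}
\end{equation}
For instance, the Reissner--Nordstr\"om metric has $\phi=\psi=r^{-2}$ and $\ep=Q^2$, and
\begin{equation}
\Theta^{(1)}=-\frac1{2p^2}\int_0^{2\pi}\frac{\mu^{-1}+2v+v^2}{[1-2\mu(2+v)]^{3/2}}\,d\chi
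=-\frac{\pi}{Mp}-\frac{\pi(24+e^2)}{2p^2}+O\Big(\frac M{p^3}\Big),
\end{equation}
which matches Eq.~(48) of \cite{wj}.

In the Newtonian limit, let $c_0+c_1v$ agree with $v^{-N}$ at $v=1\pm e$. Then $L^2=Mp\,(1-c_1\eta/2)$, and
\begin{equation}
\frac{p^2R}{\ell}=e^2(1-x^2)-\zeta\,(v^{-N}-c_0-c_1v),\qquad \zeta=\frac{\eta}{1-c_1\eta/2}. \label{RN}
\end{equation}
Expanding as before, we obtain all orders in terms of Gauss functions:
\begin{equation}
\Theta=2\pi\sum_{k\ge0}\binom{-\frac12}{k}\zeta^k\sum_{i+j+l=k}\frac{k!}{i!\,j!\,l!}(-c_1)^j(-c_0)^l\,G_k(j-iN). \label{allN}
\end{equation}
The first two orders are
\begin{equation}
\Theta-2\pi=-\pi\eta\,G_1(-N)+\frac{\pi\eta^2}{4}\Big[3G_2(-2N)-6c_1G_2(1-N)-6c_0G_2(-N)-2c_1G_1(-N)\Big]+O(\eta^3).
\end{equation}
The first term is the advance per revolution found in \cite{rug,adkins}. For $N<0$ this is immediate, and for $N>0$ it follows from Euler's transformation of $F$. For $N=-2$ the second term is $-\pi Q^4/(4M^2p^2)$, again as in \cite{wj}.

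The radius of convergence is also elementary in this limit. Only the entries of (\ref{list}) that come from $\ell$ and $D$ survive. By (\ref{RN}), in units of $p^{N+1}/2M$ they are $c_1$ and $c_1-2v^{-N}[v_1,v_2,v]$. The latter is monotone in $v$, because the third derivative of a power does not change sign. Evaluating it at the apsides, we find
\begin{equation}
\frac1\rho=\frac{p^{N+1}}{2M}\max\left\{|c_1|,\ \Big|c_1\pm\frac{c_1+N(1\pm e)^{-N-1}}{e}\Big|\right\}.
\end{equation}
For a cosmological constant, $N=2$ and $\alpha=-\Lambda/3$, so the radius of convergence in $\Lambda$ is $3M/[4a^3(1+e)]$.

\subsection{Orbital period}

The strong-field periods are given by (\ref{main}). In the Newtonian limit $W\to-\eta\,(v^{-N}-d_0-d_2v^2)/e^2$, where $d_0+d_2v^2$ agrees with $v^{-N}$ at $v=1\pm e$. Hence
\begin{equation}
T=2\pi\sqrt{\frac{p^3}{M}}\sum_{k\ge0}\binom{-\frac12}{k}\eta^k\sum_{i+j+l=k}\frac{k!}{i!\,j!\,l!}(-d_2)^j(-d_0)^l\,G_k(2j-iN-2).
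\end{equation}
After Euler's transformation, the first order is
\begin{equation}
\frac{T^{(1)}}{T^{(0)}}=\frac{a^{N+1}}{4M}\left[3\,\frac{(1+e)^{N+2}-(1-e)^{N+2}}{2e}-(N+2)(N+3)\,F\Big(-\frac N2,-\frac{N+1}2;2;e^2\Big)\right].
\end{equation}
For $N=2$ the relative change of the period is $-\alpha a^3(8+3e^2)/4M$, whereas \cite{rug} has $-\alpha a^3(7+3e^2)/2M$. The two values are consistent, because \cite{rug} uses the osculating semimajor axis. Its time average exceeds our $a$ by the relative amount $\alpha a^3(2+e^2)/2M$, and Kepler's third law then accounts for the difference.

\section{Recovering the metric from the secular quantities}\label{sec:inverse}

A bound on one coupling presupposes that no other term cancels its effect. Such cancellations do occur for the pericentre advance. By (\ref{first}), the pair $\phi=r^{-2}$, $\psi=-1/(Mr)$ has no effect on it at leading order in $\mu$, for any $e$; this is a familiar post-Newtonian degeneracy \cite{will}. We now show, without expanding in a coupling, that $\Theta$, $T$ and $\tau$ together leave no degeneracy.

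We consider metrics that are smooth, with $A,B>0$, for $0<u<u_0$, and have \emph{power-law tails}:
\begin{equation}
A=1-2Mu+\sum_i\alpha_iu^{s_i}+o(u^2),\qquad B=1+\sum_j\beta_ju^{t_j}+o(u)\qquad(u\to0). \label{tails}
\end{equation}
Here $M>0$, the sums are finite, $1<s_i\le2$ and $0<t_j\le1$. The remainders are required to keep their order under up to three applications of $u\,d/du$, and are otherwise arbitrary.

A \emph{family} of orbits is given by $u_1=f(u_2)$ for $0<u_2<u_0$, where $f$ is smooth and non-decreasing and $cu_2\le f(u_2)<u_2$ for some $c>0$. The orbits of one fixed eccentricity are an example. Along a family we define
\begin{equation}
\Gamma=\frac{d\Theta}{du_2}-\omega\,\frac{dT}{du_2},\qquad \omega=\frac{LA_1u_1^2}{E},
\end{equation}
so that $\omega$ is the angular velocity at apocentre.

\begin{theorem}\label{inv}
Suppose that two metrics with power-law tails admit all the orbits of a family, with the same values of $\Theta$, $T$ and $\tau$. Then they coincide for all sufficiently large $r$. If, for one of them, $\Gamma$ has no zero of infinite order, they coincide for all $r>1/u_0$. This condition always holds when that metric and $f$ are analytic.
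\end{theorem}

In particular, a Schwarzschild metric with finitely many power-law corrections obeying (\ref{tails}) is distinguished by the orbits of any one eccentricity from every other smooth metric with power-law tails.

\medskip
\noindent\emph{Proof.} We mark the second metric by a tilde and write $\delta$ for the difference, as in $\delta L=\tilde L-L$.

\emph{Step 1: a relation between $E$ and $L$.} The radial action $J(E,L)=\oint\sqrt{V/B}\,dr=\oint V\,d\tau$ satisfies
\[
J=ET-L\Theta-\tau,\qquad dJ=T\,dE-\Theta\,dL .
\]
Hence $d\tau=E\,dT-L\,d\Theta$, which is a test-particle form of the first law of binary mechanics \cite{letiec}. Subtracting this identity for the two metrics gives, along the family,
\begin{equation}
\delta E\;dT=\delta L\;d\Theta . \label{law}
\end{equation}

\emph{Step 2: distant orbits.} Choose $0<\kappa\le1$ with $s_i\ge1+\kappa$ and $t_j\ge\kappa$ for both metrics. All values of $u$ on an orbit are comparable to $u_2$. Put $w=1/A$, $b_0=1/E^2$ and $b=L^2/E^2$, so that
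\begin{equation}
w(u_i)=b_0+bu_i^2\quad(i=1,2),\qquad b=\frac{w[u_1,u_2]}{u_1+u_2}. \label{turn}
\end{equation}
Then $V/E^2=(u-u_1)(u_2-u)K$ with $K=b-w[u_1,u_2,u]$, and
\begin{equation}
\Theta=\int_0^{2\pi}\sqrt{\frac{b}{BK}}\,d\chi,\qquad T=\int_0^{2\pi}\frac{w\,d\chi}{u^2\sqrt{BK}}. \label{TK}
\end{equation}
Divided differences are averages of derivatives. So (\ref{tails}) shows that $b$ and $K$ are both $Mp\,[1+O(u^\kappa)]$, and that $E\to1$. Therefore
\[
\Theta=2\pi+O(u^\kappa),\qquad T=2\pi\sqrt{a^3/M}\,[1+O(u^\kappa)],
\]
and the error terms keep their order under $u_i\,\partial/\partial u_i$. It follows that $\tilde M=M$. Both apsidal radii are non-decreasing functions of $a$ along the family, so their derivatives lie between $0$ and $2$. Thus $dT/da\sim3T/2a$ and $d\Theta/da=O(u^{1+\kappa})$, which gives
\begin{equation}
d\Theta/dT=O(u^{3/2+\kappa}). \label{slope}
\end{equation}
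Since $\omega$ is comparable to $u^{3/2}$, we have $\Gamma\ne0$ for distant orbits. In the analytic case $\Gamma$ is analytic, so its zeros have finite order. This proves the last assertion of the theorem.

\emph{Step 3: $A=\tilde A$ at large $r$.} From (\ref{law}) and (\ref{slope}),
\[
\delta b_0=O(u^{3/2+\kappa})\,\delta L,\qquad \delta b=2\sqrt{Mp}\,[1+o(1)]\,\delta L .
\]
Hence $\delta b_0=\theta\,\delta b$ with $\theta=O(u^{2+\kappa})$. Let $g=\delta w/u^2$. By (\ref{turn}), $g(u_i)=\delta b\,(1+\theta/u_i^2)$, and so
\begin{equation}
g(u_1)=g(u_2)\exp\big\{O\big(u_2^{\kappa-1}(u_2-u_1)\big)\big\}. \label{rec}
\end{equation}
Start from any small $\bar u$ and iterate $f$. The iterates decrease to $0$, because $f$ has no positive fixed point. The sum of the exponents in (\ref{rec}) converges absolutely, by comparison with $\int_0^{\bar u}u^{\kappa-1}du$. Along the iterates, $g$ therefore tends to a finite limit $\gamma$, which is a \emph{positive multiple} of $g(\bar u)$.

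We claim that $\gamma=0$. Since $g$ is bounded along this sequence, the terms with $s_i<2$ in (\ref{tails}) must be the same for both metrics. So $\delta w=\gamma u^2+o(u^2)$, and this expansion can be differentiated twice. It follows that
\[
\delta b=\gamma+o(1),\qquad \delta K=o(1),\qquad \delta K/K=o(u).
\]
If $\delta B$ had a leading term $\beta u^t$ with $\beta\ne0$ and $t\le1$, the ratio of the two integrands of $T$ in (\ref{TK}) would be $1-\beta u^t/2+o(u^t)$. This contradicts $\delta T=0$, so $\delta B=o(u)$. The ratio of the two integrands of $\Theta$ is then $1+\gamma/(2Mp)+o(1/p)$, and $\delta\Theta=0$ forces $\gamma=0$. Hence $g(\bar u)=0$ for every small $\bar u$.

\emph{Step 4: continuation of $A$ inwards.} Suppose that $A=\tilde A$ on $(0,u_*]$, with $u_*<u_0$. For $u_2$ slightly above $u_*$ we have $u_1<u_*$. Both metrics then satisfy $E^2=A_1(1+L^2u_1^2)$ with the same $A_1$, which gives
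\[
\delta E=A_1u_1^2\,\frac{L+\tilde L}{E+\tilde E}\,\delta L=[\omega+O(\delta L)]\,\delta L .
\]
Equation (\ref{law}) becomes $\delta L\,[\Gamma+O(\delta L)]=0$. Now $\delta L$ is smooth and vanishes for $u_2\le u_*$, so it vanishes to infinite order at $u_*$. By hypothesis $\Gamma$ does not. The bracket is therefore non-zero just above $u_*$, and there $\delta L=\delta E=0$. Since $A_2=E^2/(1+L^2u_2^2)$, the equality $A=\tilde A$ extends beyond $u_*$. It thus holds on all of $(0,u_0)$.

\emph{Step 5: determination of $B$.} Consider an orbit on which $A=\tilde A$, so that $E$, $L$ and $V$ are common to both metrics. By (\ref{geo}),
\[
\frac{\Theta}{L}-u_1^2\tau=2\int_{u_1}^{u_2}\frac{k(u)}{\sqrt B}\,\frac{du}{u},\qquad k(u)=\frac{u^2-u_1^2}{u\sqrt V}.
\]
Set $\mathcal F(u)=\int_0^u\delta(B^{-1/2})\,d\ln u$, which converges since $\delta B=o(u)$. Equality of the data gives $\int_{u_1}^{u_2}\mathcal F'k\,du=0$. As $k(u_1)=0$ and $k=O((u_2-u)^{-1/2})$, integration by parts yields
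\begin{equation}
\int_{u_1}^{u_2}\big[\mathcal F(u_2)-\mathcal F(u)\big]\,k'(u)\,du=0 . \label{mean}
\end{equation}
For small $u$, we have $d^2w/dy^2=(uw''-w')/4u^3<0$, where primes denote $d/du$. Then $V$ is concave in $y$, so $V/(y-y_1)$ is decreasing. Consequently $k^2=(1-y_1/y)(y-y_1)/V$ is strictly increasing, and $k'>0$.

Suppose that $\mathcal F$ does not vanish identically on a small interval $[0,\bar u]$. Take for $u_2$ the first point at which $|\mathcal F|$ attains its maximum on that interval. Then $u_2>0$, and the bracket in (\ref{mean}) has one strict sign for $u<u_2$, which is impossible. So $B=\tilde B$ at large $r$.

Finally, assume the hypothesis on $\Gamma$, and suppose that $\mathcal F=0$ on $(0,u_*]$. For $u$ and $u_2$ near $u_*$, the kernel $k$ is $(u_2-u)^{-1/2}$ times a smooth positive function of $(u,u_2)$. Hence $k'>0$ for $u_*\le u<u_2\le\bar u$, if $\bar u$ is close enough to $u_*$. Integrating by parts from $u_*$ gives
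\[
\mathcal F(u_2)\,k(u_*)+\int_{u_*}^{u_2}\big[\mathcal F(u_2)-\mathcal F(u)\big]\,k'(u)\,du=0 .
\]
The same choice of $u_2$ shows that $\mathcal F=0$ on $[u_*,\bar u]$. So $B=\tilde B$ on all of $(0,u_0)$. \hfill$\square$

\section{Conclusions}\label{sec:conc}

The first-order hypergeometric formulas for power-law perturbations of Keplerian orbits are the leading terms of the series (\ref{main}). This series holds for real exponents, for perturbations of both metric functions, and for every eccentric bound Schwarzschild orbit. Its range of validity is known exactly, and (\ref{err}) controls any truncation. In the variable (\ref{z}), its coefficients determine the secular quantities at every coupling for which the orbit exists. Conversely, under the hypotheses of Theorem \ref{inv}, these quantities on one family of orbits determine the metric.

The statements on convergence refer to fixed areal apsides and to couplings that enter $g_{tt}$ and $g^{rr}$ linearly; other parametrizations may introduce further singularities. Theorem \ref{inv} is a uniqueness result for exact data on a continuum of orbits with known apsides. We have not studied how accurately the metric can be recovered from finitely many measured orbits.

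\appendix

\section{Evaluation of the integrals}\label{app:int}

Let $P$ be a finite sum of real powers of $v$ that vanishes to order $k$ at $x=\pm1$. We show that
\begin{equation}
\frac1\pi\int_{-1}^1\frac{P\,dx}{(1-e_Ax)^n\,[(1-x^2)(1-e_Dx)]^{k+1/2}}=H_{k,n}[P]. \label{master}
\end{equation}
The function $\Pi$ is holomorphic in a disc of radius greater than $1$, so its coefficients decay geometrically. For $\mathrm{Re}\,s<1/2$, termwise integration gives
\begin{equation}
\frac1\pi\int_{-1}^1\frac{\Pi(x)\,dx}{(1-x^2)^{s+1/2}}=\sum_{l\ge0}\frac{\Gamma(l+\frac12)\,\Gamma(\frac12-s)}{\pi\,\Gamma(l+1-s)}\,\Pi_{2l}. \label{beta}
\end{equation}
The right side is meromorphic in $s$ and regular at $s=k$, where it equals (\ref{H}). After summing over the powers in $P$, the left side is holomorphic for $\mathrm{Re}\,s<k+1/2$. Analytic continuation to $s=k$ proves (\ref{master}).

The substitution $x=1-2t$ turns (\ref{beta}) into the Euler integral for Lauricella's function $F_D$ \cite{exton}. Let $\mathbf F_D$ be $F_D$ divided by the gamma function of its lower parameter, so that it is entire in that parameter. Then
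\begin{equation}
H_{k,n}[v^\sigma]=\frac{\Pi(1)}{[(2k-1)!!]^2}\;
\mathbf F_D\Big(\tfrac12-k;\,-\sigma,\,n,\,k+\tfrac12;\,1-2k;\,\frac{2e}{1+e},\,\frac{-2e_A}{1-e_A},\,\frac{-2e_D}{1-e_D}\Big).
\end{equation}
For $e_A=e_D=0$ we have $\Pi_{2l}=(-\sigma)_{2l}\,e^{2l}/(2l)!$. Setting $l=k+j$ in (\ref{H}) and using
\[
(2l)!=4^l\,l!\,(\tfrac12)_l,\qquad
(-\sigma)_{2k+2j}=(-\sigma)_{2k}\,4^j\,\big(k-\tfrac\sigma2\big)_j\big(k+\tfrac{1-\sigma}2\big)_j ,
\]
we obtain $(-e^2)^kG_k(\sigma)$, with $G_k$ as in (\ref{G}).

\section{Singularity at an endpoint}\label{app:sing}

Let $X$ be the integral over $\chi$ of a positive continuous weight times at most six factors $(1-\lambda(\chi)\ep)^{\pm1/2}$, with each $\lambda$ real and continuous. Suppose that all the factors are positive for $0\le\ep<\ep_*$; the case $\ep_*<0$ is symmetric. Suppose also that at $\ep_*$ a factor with exponent $-1/2$ vanishes for some $\chi$, while no factor with exponent $+1/2$ does. We show that $X$ is singular at $\ep_*$.

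Put $\ep=\ep_*-\delta+\delta\xi$ with $\delta>0$ small. Each $1-\lambda\ep$ is a positive multiple of $1-\hat\lambda\xi$, where
\[
\hat\lambda=\frac{\lambda\delta}{1-\lambda\ep_*+\lambda\delta}\le1 .
\]
For small $\delta$ we have $\hat\lambda\ge-1/24$ for all factors, and $|\hat\lambda|\le1/24$ for those with exponent $+1/2$. Let $\hat\lambda_{\max}(\chi)$ be the largest $\hat\lambda$. It is continuous and attains the value $1$.

Where $\hat\lambda_{\max}\ge1/2$, the coefficient of $\xi^n$ in the logarithm of the product is at least
\[
\frac{\hat\lambda_{\max}^n-5\cdot24^{-n}}{2n}\ge\frac{\hat\lambda_{\max}^n}{4n}.
\]
At such points the Taylor coefficients of the product dominate those of $(1-\hat\lambda_{\max}\xi)^{-1/4}$. At all other points they are $O(n^22^{-n})$. After integration, the series in $\xi$ therefore has radius of convergence at most $1$. For small $\delta$, the function $X$ is holomorphic at every point of $|\xi|\le1$ other than $\xi=1$, so that point is singular.

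\end{document}
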